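\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathfrak I_0}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ep}{\varepsilon}

\title[Ideal classes and value semigroups]{Divisibility of ideal classes and value semigroups of curve singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We investigate how much of a one-dimensional singularity can be recovered from its ideal classes.
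We show that a numerical semigroup is determined by the divisibility order on its ideal class monoid, which answers a question of Casabella, D'Anna and Garc\'ia-S\'anchez. With two exceptions, this order has no nontrivial automorphism.
We then show that the divisibility order on the ideal classes of a branch determines its value semigroup.
Lastly, we prove that the ideal class semigroup of a reduced curve singularity, other than a double point, determines its value semigroup. For a complex plane curve it therefore determines the embedded topological type, except that it does not distinguish $A_{2n-1}$ from $A_{2n}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}
This paper is concerned with recovering numerical semigroups, and value semigroups of curve singularities, from the multiplication of ideal classes.
A numerical semigroup is a submonoid $S$ of $\N=\{0,1,2,\dots\}$ with finite complement.
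A \emph{normalized ideal} of $S$ is a set $I\subseteq\N$ such that $0\in I$ and $I+S=I$.
The normalized ideals form a monoid $\J(S)$ under addition. It is isomorphic to the ideal class monoid of $S$, which was introduced by Barucci and Khouja \cite{BK}.
Its divisibility order is given by
\[
 I\preceq J\quad\Longleftrightarrow\quad I+L=J\ \text{ for some }L\in\J(S).
\]
This relation implies $I\subseteq J$, but the converse rarely holds (see \cite{BG}).

Casabella, D'Anna and Garc\'ia-S\'anchez asked whether $S$ is determined by the monoid $\J(S)$, and whether it is determined by the poset $(\J(S),\preceq)$ alone (\cite[Questions 6.1, 6.2]{CDG}).
Garc\'ia-S\'anchez \cite{G} answered the first question affirmatively and proved the corresponding statement for $(\J(S),\subseteq)$, leaving the second question open.
Bonzio and Garc\'ia-S\'anchez \cite{BG} settled it for semigroups of multiplicity three.

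We first answer the second question in general. We also determine all the order isomorphisms.

\begin{thma}[Theorem \ref{thm:A}]
Let $S,S'$ be numerical semigroups and let $\varphi:(\J(S),\preceq)\to(\J(S'),\preceq)$ be an order isomorphism. Then $S=S'$.
Moreover, $\varphi$ is the identity unless $S$ is $\langle3,4\rangle$ or $\langle3,4,5\rangle$. In each of these two cases there is exactly one nontrivial order automorphism.
\end{thma}

Thus, apart from the two exceptions, the position of an ideal in the poset determines it as a subset of $\N$.
In particular, the order determines the addition, the inclusion relation and the idempotents. Recovering inclusion and recognizing idempotents are the two approaches proposed in \cite[\S5]{G}.

We next consider rings.
By a \emph{curve singularity} we mean a reduced complete Noetherian local ring $(R,\m,k)$ of dimension one such that each factor of its normalization $V=V_1\times\dots\times V_r$ has residue field $k$. If $r\ge2$, we assume in addition that $k$ is infinite. If $r=1$, we call $R$ a \emph{branch}.
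The valuations $v_i$ of the $V_i$ define a map $v=(v_1,\dots,v_r)$, and the values of the non-zerodivisors of $R$ form the \emph{value semigroup} $\Gamma(R)\subseteq\N^r$.
The isomorphism classes of fractional ideals form the \emph{ideal class semigroup} $\C(R)$, which is usually infinite.
For a branch, each class $\alpha$ has a representative $I$ with $R\subseteq I\subseteq V$, and the \emph{value set} $v(\alpha)=v(I\setminus\{0\})$ depends only on $\alpha$.

\begin{thmb}[Theorem \ref{thm:B}]
Let $R,R'$ be branches and let $\varphi:\C(R)\to\C(R')$ be an isomorphism of the divisibility orders. Then $\Gamma(R)=\Gamma(R')$.
Unless this semigroup is $\langle3,4\rangle$ or $\langle3,4,5\rangle$, the map $\varphi$ preserves the value set of every class.
\end{thmb}

For several branches we use the multiplication as well. The idempotents of $\C(R)$ correspond to the finite birational extensions of $R$, and we recognize among them those which detach and normalize one branch. Set $\delta(R)=\ell_R(V/R)$.

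\begin{thmc}[Theorem \ref{thm:C}]
Let $R,R'$ be curve singularities such that $\C(R)\cong\C(R')$ as semigroups. Then at least one of the following holds.
\begin{enumerate}[$(1)$]
\item $\Gamma(R)=\Gamma(R')$ after renumbering the branches.
\item $R$ and $R'$ have multiplicity two, and $\delta(R)=\delta(R')$.
\end{enumerate}
Conversely, $(2)$ implies $\C(R)\cong\C(R')$.
\end{thmc}

Consequently, two complex plane curve germs with isomorphic ideal class semigroups have the same embedded topological type, unless they are $A_{2n-1}$ and $A_{2n}$ (Corollary \ref{cor:plane}).
We do not know whether the divisibility order alone suffices in Theorem C.

Section \ref{sec:poset} contains a reconstruction theorem for posets, from which Theorem A is deduced in Section \ref{sec:ns}.
Section \ref{sec:classes} gathers the facts on ideal classes that we need.
Theorems B and C are proved in Sections \ref{sec:branch} and \ref{sec:several}, respectively.
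In Section \ref{sec:affine}, we recover the local class semigroups of an affine curve from the class semigroup of its coordinate ring (Theorem \ref{thm:affine}).

\section{A reconstruction theorem for posets}\label{sec:poset}
In this section, we isolate the argument common to Theorems A and B.
The \emph{coheight} $\rho(\alpha)$ of an element $\alpha$ of a poset is the supremum of the lengths $l$ of chains $\alpha=\alpha_0<\dots<\alpha_l$. Intervals such as $[n,\infty)$ are taken in $\N$.

Let $S$ be a numerical semigroup with elements $0=s_0<s_1<\cdots$ and multiplicity $m=s_1$. For $n\ge0$ and $j\ge1$, set
\[
 S[n]=S\cup[n,\infty),\qquad D_j=\{x\in\N\mid s_{j-1}<x<s_j\}.
\]
Note that $s_j\le s_{j-1}+m$. Hence, for $x\in D_j$, both
\[
 A_x=S[s_j]\cup\{x\}\qquad\text{and}\qquad K_x=\N\setminus(x-S)
\]
belong to $\J(S)$. We have $|\N\setminus K_x|=j$.

\begin{lem}[{cf.\ \cite[Lemma 1]{G}}]\label{lem:gaps}
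Let $H\subseteq\N$ satisfy $H+S\subseteq H$. If $x\in\N\setminus H$, then $H\cap(x-S)=\emptyset$.
In particular, $|\N\setminus H|\le j$ implies $[s_j,\infty)\subseteq H$.
\end{lem}

\begin{proof}
If $x-s\in H$ with $s\in S$, then $x\in H$. Thus, if $x\ge s_j$ and $x\notin H$, the $j+1$ numbers $x-s_0,\dots,x-s_j$ lie in $\N\setminus H$.
\end{proof}

\begin{dfn}\label{def:poset}
An \emph{$S$-poset} is a poset $P$, together with a map $v:P\to\J(S)$ and elements $\ep_n\in P$ $(n\ge0)$, satisfying the following conditions.
\begin{enumerate}[(P1)]
\item If $\alpha<\beta$, then $v(\alpha)\subsetneq v(\beta)$.
\item We have $v(\ep_n)=S[n]$. For each $\alpha\in P$, the least upper bound $\alpha\vee\ep_n$ exists, and $v(\alpha\vee\ep_n)=v(\alpha)\cup[n,\infty)$.
\item For each $x\in\N\setminus S$, the ideals $A_x$ and $K_x$ lie in the image of $v$.
\item Let $f,x\in D_j$, $v(\alpha)=A_f$ and $v(\beta)=K_x$. Then $\alpha\not\le\beta$ if and only if $f\le x<2f$.
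\end{enumerate}
\end{dfn}

In (P4), the inequality $x\ge2f$ can occur only for $j=1$. Indeed, if $j\ge2$, then $2f>s_{j-1}+m\ge s_j$.

\begin{thm}\label{thm:poset}
Let $(P,v,\ep_n)$ be an $S$-poset, let $(P',v',\ep'_n)$ be an $S'$-poset, and let $\varphi:P\to P'$ be an isomorphism of the underlying posets. Then $S=S'$.
If $S$ is neither $\langle3,4\rangle$ nor $\langle3,4,5\rangle$, then $v'\circ\varphi=v$.
\end{thm}

\begin{rem}
In \cite[\S2]{G}, the semigroup $S$ is recovered from the numbers $|S\cap[0,x]|$ attached to its gaps $x$. The same numbers appear here as $|\N\setminus K_x|$.
The fact that the longest chain in $(\J(S),\preceq)$ measures the genus is due to \cite[\S5]{CDG}; Lemma \ref{lem:basic} (2) is its analogue for each element. The new point is Lemma \ref{lem:basic} (3).
\end{rem}

\begin{lem}\label{lem:basic}
Let $P$ be an $S$-poset and let $\alpha\in P$.
\begin{enumerate}[$(1)$]
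\item $\ep_n\le\alpha$ if and only if $[n,\infty)\subseteq v(\alpha)$, and $\alpha\le\ep_n$ if and only if $v(\alpha)\subseteq S[n]$.
\item $\rho(\alpha)=|\N\setminus v(\alpha)|$.
\item For each $j\ge0$, the element $\ep_{s_j}$ is the greatest lower bound of $\{\beta\in P\mid\rho(\beta)\le j\}$. Hence
\[
 s_j=j+\rho\bigl(\inf\{\beta\in P\mid\rho(\beta)\le j\}\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ By (P1), comparable elements with the same image under $v$ are equal. Thus $\alpha\vee\ep_n=\alpha$ if and only if $v(\alpha)\cup[n,\infty)=v(\alpha)$. Likewise, $\alpha\vee\ep_n=\ep_n$ if and only if $v(\alpha)\cup[n,\infty)=S[n]$.

$(2)$ The inequality $\le$ follows from (P1). By (1), we have $\ep_{n+1}\le\ep_n$. The elements $\alpha\vee\ep_n$ therefore form a chain above $\alpha$, and by (P2) this chain has $|\N\setminus v(\alpha)|+1$ distinct members.

$(3)$ By Lemma \ref{lem:gaps}, (1) and (2), the element $\ep_{s_j}$ is a lower bound.
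Let $\gamma$ be any lower bound, and let $x<s_j$ be a gap of $S$. By (P3), there is $\beta$ with $v(\beta)=K_x$. Then $\rho(\beta)\le j$, so $\gamma\le\beta$ and $x\notin v(\gamma)$.
Hence $v(\gamma)\subseteq S[s_j]$, that is, $\gamma\le\ep_{s_j}$. The formula follows from $|\N\setminus S[s_j]|=s_j-j$.
\end{proof}

\begin{lem}\label{lem:graph}
For $f,x\in D_j$, write $f\to x$ if $f\le x<2f$. Let $\pi,\pi'$ be permutations of $D_j$ such that $f\to x$ if and only if $\pi(f)\to\pi'(x)$.
Then $\pi=\pi'$, and $\pi$ is the identity unless $j=1$ and $m=3$.
\end{lem}

\begin{proof}
Since $f\to f$, we have $\pi(f)\le\pi'(f)$ for all $f$. Summing over $f$ gives $\pi=\pi'$.
If $f\ge2$ and $f,f+1\in D_j$, then $f\to f+1$. Thus $\pi$ is increasing on $D_j\setminus\{1\}$, which settles the case $j\ge2$.
Let $j=1$, so that $D_1=[1,m-1]$. The case $m\le2$ is trivial. If $m\ge4$, then $1$ is the only element which is not related, in either direction, to another element. Hence $\pi(1)=1$, and $\pi$ is the identity.
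\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:poset}$]
The map $\varphi$ preserves coheights and greatest lower bounds. By Lemma \ref{lem:basic} (3), we obtain $S=S'$ and $\varphi(\ep_s)=\ep'_s$ for all $s\in S$.

Assume that $S$ is not one of the two exceptions. For $j\ge1$, set
\begin{align*}
 \mathcal A_j&=\{\alpha\in P\mid \ep_{s_j}\le\alpha\le\ep_{s_{j-1}},\ \rho(\alpha)=\rho(\ep_{s_j})-1\},\\
 \mathcal K_j&=\{\beta\in P\mid \ep_{s_{j-1}}\not\le\beta,\ \rho(\beta)=j\}.
\end{align*}
Then $\varphi$ maps these sets onto the corresponding subsets of $P'$.
By Lemma \ref{lem:basic}, we have $\alpha\in\mathcal A_j$ if and only if $v(\alpha)=A_f$ for some $f\in D_j$.
Also, $\beta\in\mathcal K_j$ if and only if $v(\beta)=K_x$ for some $x\in D_j$.
Indeed, if $\beta\in\mathcal K_j$, then some $x\ge s_{j-1}$ lies outside $v(\beta)$. Lemma \ref{lem:gaps} gives $x\in D_j$ and $v(\beta)\subseteq K_x$, and both sets have $j$ elements in their complements. The converse is immediate.
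We call $f$ and $x$ the labels of $\alpha$ and $\beta$. By (P3), every label occurs in both sets.

Observe that $f$ is the least $y$ with $f\to y$, and that $x$ is the greatest $y$ with $y\to x$.
By (P4), two elements of $\mathcal A_j$ therefore have the same label exactly when they lie below the same elements of $\mathcal K_j$. Similarly, two elements of $\mathcal K_j$ have the same label exactly when they lie above the same elements of $\mathcal A_j$.
Thus $\varphi$ induces permutations $\pi,\pi'$ of the labels, and these satisfy the hypothesis of Lemma \ref{lem:graph}. They are the identity unless $j=1$ and $m=3$.

Suppose that $m=3$. By our assumption $4\notin S$, so $4\in D_2$. Choose $\beta$ with $v(\beta)=K_4=\N\setminus\{1,4\}$. We already know that $v'(\varphi(\beta))=K_4$.
The element $\beta\vee\ep_2\in\mathcal K_1$ has label $1$. Its image lies above $\varphi(\beta)$, so the corresponding ideal contains $2$. Hence the image also has label $1$, and $\pi=\pi'$ is the identity on $D_1=\{1,2\}$.

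Thus $\varphi$ preserves all labels. For $n\in D_j$, Lemma \ref{lem:basic} (1) shows that $\ep_n$ is the least upper bound of the elements of $\mathcal A_j$ with label at least $n$. Therefore $\varphi(\ep_n)=\ep'_n$ for every $n\ge0$.
Finally, for $\alpha\in P$ and $x\in\N$, we have
\[
 x\notin v(\alpha)\quad\Longleftrightarrow\quad\rho(\alpha\vee\ep_{x+1})>\rho(\alpha\vee\ep_x).
\]
The right-hand side is preserved by $\varphi$, so $v'(\varphi(\alpha))=v(\alpha)$.
\end{proof}

\section{Normalized ideals of numerical semigroups}\label{sec:ns}
In this section, we apply Theorem \ref{thm:poset} to $\J(S)$ itself.

\begin{prop}\label{prop:ns}
The poset $(\J(S),\preceq)$ is an $S$-poset with $v(I)=I$ and $\ep_n=S[n]$.
\end{prop}

\begin{proof}
Conditions (P1) and (P3) are immediate. For (P2), note that $I+S[n]=I\cup[n,\infty)$.
As observed in \cite{BG}, the sum with an idempotent is a least upper bound: if $J=I+L$ and $S[n]\preceq J$, then $J=J+S[n]=(I+S[n])+L$.

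To prove (P4), let $f,x\in D_j$. If $x<f$, then $[f,\infty)\subseteq K_x$, so $A_f+K_x=K_x$.

Let $f\le x<2f$, and suppose that $K_x=A_f+L$. Replacing $L$ by $L+S[s_j]$, we have $K_x=L\cup(f+L)$.
Since $f\notin S$, we have $x-f\in K_x$. As $x-f<f$, it follows that $x-f\in L$. Hence $x\in K_x$, which is impossible.

Let $x\ge2f$. Then $j=1$ and $x<m$, so $L=\N\setminus\{x-f,x\}$ is a normalized ideal. The sum $A_f+L$ contains $L$ and $x-f=f+(x-2f)$, but not $x$. Thus $A_f+L=\N\setminus\{x\}=K_x$.
\end{proof}

\begin{thm}\label{thm:A}
Let $\varphi:(\J(S),\preceq)\to(\J(S'),\preceq)$ be an order isomorphism. Then $S=S'$, and $\varphi$ is the identity unless $S$ is $\langle3,4\rangle$ or $\langle3,4,5\rangle$.
For these two semigroups, the automorphism group of the poset has order two.
\end{thm}

\begin{proof}
By Theorem \ref{thm:poset} and Proposition \ref{prop:ns}, only the last assertion remains.
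The poset $\J(\langle3,4,5\rangle)$ consists of a least element, the greatest element $\N$, and the two incomparable ideals $K_1$ and $K_2$.
By Lemma \ref{lem:gaps}, the only normalized ideal of $\langle3,4\rangle$ not containing $5$ is $\langle3,4\rangle$ itself. Thus $\J(\langle3,4\rangle)$ arises from the preceding poset by adjoining a new least element.
In both cases, the only nontrivial automorphism exchanges $K_1$ and $K_2$.
\end{proof}

To recover $S$ alone, it is enough to know the number of elements of each coheight.

\begin{cor}\label{cor:poly}
The polynomial $\sum_{I\in\J(S)}q^{|\N\setminus I|}$ determines $S$.
\end{cor}

\begin{proof}
Let $w_j(S)$ be the coefficient of $q^j$. The ideals lying above $S[s_{j-1}]$ are precisely the normalized ideals of the numerical semigroup $S[s_{j-1}]$. The description of $\mathcal K_j$ in the proof of Theorem \ref{thm:poset}, which holds for every $S$, gives
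\[
 w_j(S)=w_j(S[s_{j-1}])+s_j-s_{j-1}-1\qquad(j\ge1).
\]
Since $S[s_{j-1}]$ depends only on $s_0,\dots,s_{j-1}$, this determines $s_j$ inductively.
\end{proof}

\begin{ex}
For $S=\langle3,5\rangle$, the complements of the normalized ideals are
\[
 \emptyset,\quad\{1\},\quad\{2\},\quad\{1,2\},\quad\{1,4\},\quad\{1,2,4\},\quad\{1,2,4,7\}.
\]
For $j=1,2,3,4$, the greatest lower bound of the ideals of coheight at most $j$ has coheight $2,3,3,4$, respectively. Lemma \ref{lem:basic} (3) returns $s_j=3,5,6,8$.
\end{ex}

\section{Ideal classes and finite birational extensions}\label{sec:classes}
From here to the end of Section \ref{sec:several}, $(R,\m,k)$ is a curve singularity with normalization $V=V_1\times\dots\times V_r$, and $\ell$ denotes length over $R$. See \cite{BDF} for background on value semigroups.

We regard $V_i$ as an ideal of $V$ and fix a uniformizer $t_i$ of $V_i$. Let $R_i$ be the image of $R$ in $V_i$, and let $0=s_{i,0}<s_{i,1}<\cdots$ be the elements of $\Gamma(R_i)$.
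Since $V_i$ has residue field $k$, every nonzero $R$-submodule $M\subseteq V_i$ satisfies
\begin{equation}\label{eq:length}
 \ell(V_i/M)=|\N\setminus v_i(M\setminus\{0\})|.
\end{equation}
In particular, if the values of $M$ include $[n,\infty)$, then $t_i^nV_i\subseteq M$.

A fractional ideal is a finitely generated $R$-submodule of the total ring of fractions which contains a non-zerodivisor. We call it \emph{normalized} if it lies between $R$ and $V$.
For any fractional ideal $I$, there is $a\in I$ with $IV=aV$. Indeed, the elements of $I$ at which $v_i$ is not minimal define a proper subspace of $I/\m I$, and these $r$ subspaces do not cover $I/\m I$.
Thus every class has a normalized representative $a^{-1}I$. Two normalized representatives differ by a unit of $V$.
By an \emph{overring} we mean a ring between $R$ and $V$. We write $\alpha\le\beta$ if $\alpha$ divides $\beta$ in $\C(R)$.

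\begin{lem}\label{lem:classes}
Let $I,J$ be normalized fractional ideals.
\begin{enumerate}[$(1)$]
\item If $[I]\le[J]$, then $uI\subseteq J$ for some $u\in V^\times$. Divisibility is a partial order on $\C(R)$.
\item $\rho([I])=\ell(V/I)$.
\item The map $E\mapsto[E]$ is an order isomorphism from the set of overrings onto the set of idempotents of $\C(R)$. We have $[E]\le[I]$ if and only if $EI=I$, and $[E]\vee[I]=[EI]$. The multiples of $[E]$ form the semigroup $\C(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ Write $J=uIL$ with $L$ normalized. Then $uV=V$ and $uI\subseteq J$. Hence $\ell(V/J)\le\ell(V/I)$, with equality only if $[I]=[J]$. This proves antisymmetry.

$(2)$ The inequality $\le$ follows from the proof of (1). If $I\ne V$, choose an ideal $\mathfrak c$ of $V$ containing $I:V$ with $\ell(\mathfrak c/(I:V))=1$. Then $I(R+\mathfrak c)=I+\mathfrak c$ has colength $\ell(V/I)-1$, and induction gives the reverse inequality.

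$(3)$ If $[I]$ is idempotent, then $I\subseteq I^2$ have the same colength in $V$, so $I$ is a ring. An overring $E$ is determined by its class, since $E=E:E$.
If $[E]\le[I]$, then $I$ is an $E$-module, and the converse is clear. The remaining assertions follow from this and $E^2=E$.
\end{proof}

We identify overrings with their classes from now on. For a normalized fractional ideal $I$, set
\[
 \rho_i([I])=\ell\bigl((I+V_i)/I\bigr)=\rho([I])-\rho\bigl([I(R+V_i)]\bigr).
\]
For $j\ge0$, we also consider the overring $T_{i,j}=R+t_i^{s_{i,j}}V_i$.

\begin{prop}\label{prop:trunc}
Let $1\le i\le r$ and $j\ge0$.
\begin{enumerate}[$(1)$]
\item Let $T_{i,j}\subseteq T\subseteq V$ be an $R$-submodule and let $u\in V\setminus T$. Then there is a normalized fractional ideal $I\supseteq T$ with $u\notin I$ and $\rho_i([I])\le j$.
\item $T_{i,j}$ is the largest overring which divides every class $\alpha$ with $\rho_i(\alpha)\le j$.
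\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ Choose $I$ maximal among the submodules of $V$ which contain $T$ but not $u$. Every nonzero submodule of $V/I$ contains the image of $u$, so $V/I$ embeds in the injective hull of $k$.
The submodule $(I+V_i)/I$ is annihilated by $\mathfrak q=\{x\in R\mid v_i(x)\ge s_{i,j}\}$. By Matlis duality, its length is at most $\ell(R/\mathfrak q)=j$.

$(2)$ Let $I$ be normalized with $\rho_i([I])\le j$, that is, $\ell(V_i/(I\cap V_i))\le j$. By \eqref{eq:length} and Lemma \ref{lem:gaps}, the values of $I\cap V_i$ include $[s_{i,j},\infty)$. Hence $t_i^{s_{i,j}}V_i\subseteq I$, and $T_{i,j}I=I$.
Conversely, an overring dividing all such classes is contained in every such $I$. By (1), it is contained in $T_{i,j}$.
\end{proof}

\section{The divisibility order of a branch}\label{sec:branch}
In this section, we assume that $r=1$, and write $t=t_1$, $S=\Gamma(R)$ and $s_j=s_{1,j}$.

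\begin{thm}\label{thm:B}
The poset $\C(R)$ is an $S$-poset with respect to value sets and $\ep_n=R+t^nV$.
Consequently, if $R'$ is a branch and $\varphi:\C(R)\to\C(R')$ is an order isomorphism, then $\Gamma(R')=S$, and $\varphi$ preserves value sets unless $S$ is $\langle3,4\rangle$ or $\langle3,4,5\rangle$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:poset}, it is enough to verify Definition \ref{def:poset}.
Condition (P1) follows from Lemma \ref{lem:classes} (1) and \eqref{eq:length}. Condition (P2) follows from Lemma \ref{lem:classes} (3), since $I(R+t^nV)=I+t^nV$ for normalized $I$.

(P3): Let $x\in D_j$. Since $\m t^x\subseteq t^{s_j}V$, the module $R+t^{s_j}V+Rt^x$ has value set $A_x$.
Apply Proposition \ref{prop:trunc} (1) with $T=R+t^{x+1}V$ and $u=t^x$. The resulting ideal $I$ has colength at most $j$. It has no element of value $x$, because it contains $t^{x+1}V$ but not $t^x$. By Lemma \ref{lem:gaps}, its value set is $K_x$.

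(P4): Let $f,x\in D_j$, and let $A,I$ be normalized fractional ideals with value sets $A_f,K_x$. Set $T=R+t^{s_j}V$. Then $A=T+Ru$ for some $u$ with $v(u)=f$, and $t^{x+1}V\subseteq I$.
If $x<f$, then $AI=I$, so $[A]\le[I]$.

Let $f\le x<2f$, and suppose that $[A]\le[I]$. Changing the representative $I$, we may write $I=AL$ with $L$ normalized. Replacing $L$ by $TL$, we have $I=L+uL$.
The value $x-f$ occurs in $I$ and is smaller than every value of $uL$. Hence it occurs in $L$. Then $x$ occurs in $uL\subseteq I$, which is impossible.

Let $x\ge2f$. Then $j=1$ and $x<s_1$, so $B=V/t^{x+1}V$ is a $k$-algebra isomorphic to $k[t]/(t^{x+1})$.
The image of $I$ in $B$ is the kernel of a linear form $\lambda$ with $\lambda(t^x)\ne0$. Thus the pairing $(y,z)\mapsto\lambda(yz)$ on $B$ is nondegenerate.
Set $L=\{y\in I\mid uy\in I\}$. Then $\ell(I/L)\le1$ and $L\subseteq AL=L+uL\subseteq I$.
If $AL\ne I$, then $uL\subseteq L$. In that case, the form $y\mapsto\lambda(u^2y)$ vanishes on the common kernel of $\lambda$ and $y\mapsto\lambda(uy)$, so $u^2\in k+ku$ in $B$.
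This is impossible, since $1,u,u^2$ have the distinct values $0,f,2f\le x$. Therefore $AL=I$.
\end{proof}

The poset $\C(R)$ is a strictly finer invariant than $\Gamma(R)$. The following example uses the known fact that not every ideal of $\langle4,6,13\rangle$ is a value set over a plane branch (see \cite{P}).

\begin{ex}
Let $k$ be a field of characteristic different from $2$. The branches $R=k[[t^4,t^6,t^{13}]]$ and $R'=k[[t^4,t^6+t^7]]$ both have value semigroup $\langle4,6,13\rangle$, but $\C(R)$ and $\C(R')$ are not isomorphic as posets.
\end{ex}

\begin{proof}
The value set of $R+Rt^2$ contains $2$, but neither $7$ nor $9$.
Set $x=t^4$ and $y=t^6+t^7$. A normalized fractional ideal of $R'$ which contains $u=t^2+at^3+\cdots$ also contains
\[
 y-xu=(1-a)t^7+\cdots\qquad\text{and}\qquad yu-x^2=(1+a)t^9+\cdots.
\]
Its value set therefore contains $7$ or $9$. Now apply Theorem \ref{thm:B}.
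\end{proof}

\section{Singularities with several branches}\label{sec:several}
In this section, $r$ is arbitrary. Objects attached to a second curve singularity $R'$ carry a prime.

\begin{thm}\label{thm:C}
Let $\varphi:\C(R)\to\C(R')$ be a semigroup isomorphism. Then at least one of the following holds.
\begin{enumerate}[$(1)$]
\item $\Gamma(R)=\Gamma(R')$ after renumbering the branches.
\item $R$ and $R'$ have multiplicity two, and $\delta(R)=\delta(R')$.
\end{enumerate}
Conversely, any two curve singularities satisfying $(2)$ have isomorphic class semigroups.
\end{thm}

Let $e_1,\dots,e_r$ be the standard basis of $\N^r$, which we order componentwise. For $a\in\N^r$, set
\[
 t^aV=\prod_i t_i^{a_i}V_i,\qquad R(a)=R+t^aV,\qquad h(a)=\ell\bigl(R/(R\cap t^aV)\bigr),
\]
and $|a|=\sum_ia_i$. Then $\rho(R(a))=|a|-h(a)$.
Write $\m V=t^\mu V$. Thus $|\mu|$ is the multiplicity of $R$, and $\mu_i=1$ if and only if $R_i=V_i$.

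We have $a\in\Gamma(R)$ if and only if $h(a+e_i)>h(a)$ for all $i$. Indeed, these inequalities say that the conditions $v_i>a_i$ define proper subspaces of $(R\cap t^aV)\otimes_Rk$, and $r$ proper subspaces cannot cover this space.
Moreover, $\Gamma(R)\subseteq\prod_i\Gamma(R_i)$, and $h(a)$ does not change when each $a_i$ is rounded up to the nearest element of $\Gamma(R_i)$. Hence
\begin{equation}\label{eq:grid}
 \text{the semigroups $\Gamma(R_i)$ and the restriction of $h$ to $\textstyle\prod_i\Gamma(R_i)$ determine $\Gamma(R)$.}
\end{equation}

We start with the classical case of double points.

\begin{lem}[{cf.\ \cite[\S7]{B}}]\label{lem:double}
If $|\mu|=2$, then $\C(R)$ is a chain of $\delta(R)+1$ idempotents.
\end{lem}

\begin{proof}
Since $\ell(V/\m V)=2$, we can write $V=R+R\theta$. A normalized fractional ideal has the form $R+\mathfrak a\theta$ for an ideal $\mathfrak a$ of $R$, and this is a ring because $\theta^2\in R+R\theta$.
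Choose $x\in\m$ with $\m V=xV$. Each module $\m^n(V/R)=x^n(V/R)$ is cyclic, so $V/R$ is uniserial. The overrings therefore form a chain with $\delta(R)+1$ members.
\end{proof}

We next describe the classes of coheight one. Set
\[
 \Omega=\{a\in\N^r\mid a\le\mu,\ |a|=2\}.
\]
We call its elements $e_i+e_l$ $(i\ne l)$ \emph{nodes}, and its elements $2e_i$ $(\mu_i\ge2)$ \emph{cusps}.
For distinct $a,b\in\Omega$, let $\nu(a,b)$ be the number of classes of coheight one which are divisible by $R(a)\cap R(b)$.
Assertion (2) below is a special case of the description of minimal ring extensions in \cite{FO}.

\begin{lem}\label{lem:top}
With this notation, we have the following.
\begin{enumerate}[$(1)$]
\item Let $0\ne w\le\mu$. The classes of coheight one divisible by $R(w)$ correspond bijectively to the vectors $c\in\N^r$ with $c\le w$ and $|c|\ge2$. Every class of coheight one is divisible by $R(\mu)$.
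\item The map $a\mapsto R(a)$ is a bijection from $\Omega$ onto the set of overrings of coheight one.
\item We have $\nu(a,b)=2$ if $a,b$ have disjoint supports. If the supports meet, then $\nu(a,b)=4$ for two nodes, and $\nu(a,b)=3$ for a node and a cusp.
\item $R+V_i$ is the smallest overring which is contained in no $R(a)$ with $a\in\Omega$ and $a_i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
$(1)$ A submodule of colength one in $V$ contains $\m V$, which gives the last assertion.
The ring $B=V/t^wV$ is the $k$-algebra $\prod_ik[t_i]/(t_i^{w_i})$. The classes in question are the $B^\times$-orbits of those hyperplanes of $B$ which are not ideals.
The $B$-module $\operatorname{Hom}_k(B,k)$ is free on one generator $\lambda$, so its $B^\times$-orbits are represented by the forms $t^{w-c}\lambda$ with $c\le w$.
The largest ideal in the kernel of $t^{w-c}\lambda$ is $t^cB$. Hence this kernel is a hyperplane which is not an ideal if and only if $|c|\ge2$.

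$(2)$ Let $E$ be an overring with $\ell(V/E)=1$. The conductor $E:V$ is the annihilator of the simple $E$-module $V/E$, so it has colength one in $E$. It contains $\m V$, and hence equals $t^aV$ for some $a\in\Omega$. Thus $E=R(a)$.
Conversely, for $a\in\Omega$, the ring $R(a)$ has colength one and conductor $t^aV$.

$(3)$ If the supports are disjoint, then $R(a)\cap R(b)$ is a direct product of discrete valuation rings and two curve singularities with $\delta=1$. Each of the latter has exactly two ideal classes, so $\nu(a,b)=2$.
Otherwise, let $w$ be the componentwise maximum of $a$ and $b$. Then $|w|=3$, and comparison of colengths gives $R(a)\cap R(b)=R(w)$. The nonzero entries of $w$ are $1,1,1$ for two nodes, and $2,1$ for a node and a cusp. Now apply (1).

$(4)$ If $a_i>0$, then $V_i\not\subseteq t^aV=R(a):V$, so $R+V_i\not\subseteq R(a)$.
Let $E$ be an overring not containing $V_i$. If the $i$th and $l$th maximal ideals of $V$ have the same contraction to $E$ for some $l\ne i$, then $E\subseteq R(e_i+e_l)$.
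Otherwise, the complete semilocal ring $E$ has a direct factor $E_i\subsetneq V_i$. By Nakayama's lemma, $E_i$ contains no element of value one. Hence $\mu_i\ge2$ and $E\subseteq R(2e_i)$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\varphi:\C(R)\to\C(R')$ be a semigroup isomorphism, and suppose that $r=r'\ge2$. Each of the following conditions implies $\Gamma(R)=\Gamma(R')$.
\begin{enumerate}[$(1)$]
\item $\Omega=\Omega'$, and $\varphi(R(a))=R'(a)$ for all $a\in\Omega$.
\item $r=2$, $R_2=V_2$, $R'_2=V'_2$ and $\Gamma(R_1)=\Gamma(R'_1)$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\varphi(R+V_i)=R'+V'_i$, then $\varphi$ preserves $\rho_i$. In that case, Proposition \ref{prop:trunc} (2) gives $\varphi(T_{i,j})=T'_{i,j}$ for all $j$.

$(1)$ By Lemma \ref{lem:top} (4), this observation applies to every $i$.
The product in $\C(R)$ of the overrings $R+V_l$ $(l\ne i)$ is the ring $R_i\times\prod_{l\ne i}V_l$, whose multiples form a semigroup isomorphic to $\C(R_i)$. Hence $\C(R_i)\cong\C(R'_i)$, and Theorem \ref{thm:B} yields $\Gamma(R_i)=\Gamma(R'_i)$.
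For $a=(s_{1,j_1},\dots,s_{r,j_r})$, we have $R(a)=T_{1,j_1}\cdots T_{r,j_r}$. Therefore $\varphi(R(a))=R'(a)$ and $h(a)=h'(a)$. We conclude by \eqref{eq:grid}.

$(2)$ Here $R+V_1=V$ is the greatest element of $\C(R)$, and similarly for $R'$. Thus $\rho(T_{1,j})=\rho(T'_{1,j})$ for all $j$.
Fix $j$. The image of $\{x\in R\mid v_1(x)\ge s_{1,j}\}$ in $R_2=V_2$ is a nonzero ideal, say $t_2^nV_2$. Hence
\[
 h(s_{1,j},b)=j+\max\{0,b-n\}\qquad(b\in\N).
\]
For large $b$ we have $R(s_{1,j},b)=T_{1,j}$, so $n=\rho(T_{1,j})-s_{1,j}+j$. The same computation applies to $R'$. Thus $h=h'$ on $\Gamma(R_1)\times\N$, and \eqref{eq:grid} applies again.
\end{proof}

When there is exactly one node and one cusp, the numbers $\nu$ do not tell them apart. The next lemma deals with this case.

\begin{lem}\label{lem:swap}
Suppose that $r=2$, $\mu_1\ge2$ and $\mu_2=1$. Set $N=R(e_1+e_2)$ and $C=R(2e_1)$.
Then exactly two overrings are not contained in $C$, and at least $\delta(R_1)+1$ overrings are not contained in $N$.
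\end{lem}

\begin{proof}
The rings $(R_1+t_1^nV_1)\times V_2$ $(n\ge0)$ give the second assertion.
Let $E$ be an overring not contained in $C$. Subtracting a suitable element of $R$ from an element of $E\setminus C$, we find $x\in E$ with $v_1(x)=1$.
If $E$ is not local, then $E=V_1\times V_2$.

Suppose that $E$ is local with maximal ideal $\n$, and let $J$ be the Jacobson radical of $V$. Choose $y\in\m$ with $v_2(y)=1$. Since $v_1(y)\ge2$, the elements $x,y\in\n$ span $J/J^2$. Also $\n V=J$, so $J=\n+J^2=\n+\n J$.
Nakayama's lemma gives $J=\n$, that is, $E=N$. Thus the overrings not contained in $C$ are $N$ and $V$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:C}$]
The last assertion is a consequence of Lemma \ref{lem:double}.
Since $\delta(R)$ is the coheight of the identity element, we have $\delta(R)=\delta(R')$.
By Lemma \ref{lem:top} (1), the number of classes of coheight one is zero for $|\mu|=1$, one for $|\mu|=2$, and at least two otherwise. We may therefore assume that $|\mu|,|\mu'|\ge3$.

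By Lemma \ref{lem:top} (2), $\varphi$ induces a bijection $\sigma:\Omega\to\Omega'$. Since $\varphi$ preserves inclusions, and hence intersections, of overrings, $\sigma$ preserves $\nu$. The value $4$ is taken by $\nu$ if and only if $r\ge3$.

Suppose that $r\ge3$, so that $r'\ge3$. The nodes are the elements $a$ such that $\nu(a,b)=4$ for some $b$, so $\sigma$ preserves nodes and cusps.
Regard the nodes as the edges of the complete graph on $\{1,\dots,r\}$. Two edges $a,b$ meet if and only if $\nu(a,b)=4$. In that case, a third edge $c$ completes a triangle if and only if $R(a)\cap R(b)\subseteq R(c)$.
The sets $\{e_i+e_l\mid l\ne i\}$ are precisely the maximal sets of pairwise meeting edges which contain no triangle. Hence $\sigma$ preserves this family of sets. Thus $r=r'$, and after renumbering we may assume that $\sigma$ fixes every node.
A cusp $a$ is determined by the set of nodes $b$ with $\nu(a,b)=3$, so $\sigma$ fixes every cusp as well. Proposition \ref{prop:transfer} (1) now applies.

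Suppose that $r,r'\le2$. Since the multiplicities are at least three, there are three cases.

If $|\Omega|=1$, then $r=r'=1$, and Theorem \ref{thm:B} applies.

If $|\Omega|=3$, then both rings have two singular branches. The node is the only $a\in\Omega$ such that $\nu(a,b)=3$ for both other elements $b$. After renumbering, $\sigma$ is therefore the identity, and Proposition \ref{prop:transfer} (1) applies.

If $|\Omega|=2$, we may number the branches so that both rings are as in Lemma \ref{lem:swap}. If $\varphi(N)=N'$, we use Proposition \ref{prop:transfer} (1).
Otherwise $\varphi(N)=C'$ and $\varphi(C)=N'$, and Lemma \ref{lem:swap} gives $\delta(R_1)\le1$ and $\delta(R'_1)\le1$. Both branches are singular, so $\Gamma(R_1)=\Gamma(R'_1)=\langle2,3\rangle$. Proposition \ref{prop:transfer} (2) finishes the argument.
\end{proof}

The value semigroup of a reduced complex plane curve germ determines its embedded topological type (\cite{W}; see also \cite{D}). The plane double points with $\delta=n$ are $A_{2n-1}:y^2=x^{2n}$ and $A_{2n}:y^2=x^{2n+1}$. Theorem \ref{thm:C} thus has the following consequence.

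\begin{cor}\label{cor:plane}
Suppose that the complete local rings of two reduced complex plane curve germs have isomorphic ideal class semigroups. Then the germs have the same embedded topological type, or they are $A_{2n-1}$ and $A_{2n}$ for some $n\ge1$.
\end{cor}

\section{Class semigroups of affine curves}\label{sec:affine}
In this section, $D$ and $D'$ are one-dimensional domains, each finitely generated over an algebraically closed field. Their completions at maximal ideals are curve singularities in our sense.

\begin{thm}\label{thm:affine}
If $\C(D)\cong\C(D')$, then there is a bijection $P\mapsto P'$ between the singular points of $D$ and $D'$ such that $\C(\widehat{D}_P)\cong\C(\widehat{D}'_{P'})$.
In particular, corresponding points have the same multiplicity and the same invariant $\delta$. Unless they are double points, they have the same value semigroup up to renumbering of the branches.
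\end{thm}

\begin{proof}
Set $M=\prod_P\C(\widehat D_P)$, where $P$ runs over the singular points.
We use the usual patching of fractional ideals (cf.\ \cite{DTZ}): a fractional ideal of $D$ is determined by its completions, and these can be prescribed arbitrarily provided that almost all of them are unit ideals.
Hence $\C(D)\to M$ is surjective. If $I$ and $J$ have the same image, patching principal ideals gives an invertible ideal $L$ with $I=LJ$.
Thus $M$ is the quotient of $\C(D)$ by its group of units, and it suffices to recover the factors from the abstract monoid $M$.

Coheight in $M$ is the sum of the coheights in the factors. The idempotents of coheight one are therefore indexed by the disjoint union of the nonempty sets $\Omega_P$ attached to the rings $\widehat D_P$.
Join two of them by an edge if the greatest idempotent dividing both has at least three multiples of coheight one.
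For idempotents belonging to different points, this number is two. Within each $\Omega_P$, the graph is connected by Lemma \ref{lem:top} (3). Hence the sets $\Omega_P$ are the connected components.

By Lemma \ref{lem:top} (4), every overring of $\widehat D_P$ other than the normalization is contained in an overring of coheight one.
Thus an idempotent of $M$ is normal at all points other than $P$ if and only if all its idempotent multiples of coheight one belong to $\Omega_P$.
There is a least idempotent with this property, and its multiples form a semigroup isomorphic to $\C(\widehat D_P)$. This gives the bijection, and the remaining assertions follow from Theorem \ref{thm:C}.
\end{proof}

\end{document}
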